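\documentclass[12pt]{amsart}
\usepackage{amssymb, enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\DK}{\mathrm{D}_K}
\newcommand{\Cs}{{C$^*$-algebra}}
\newcommand{\nle}{\trianglelefteq}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\begin{document}

\title[Corona factorization and strict comparison]{Quantitative Corona Factorization and Strict Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that comparison in the Cuntz semigroup of a \Cs{} is governed by
inequalities of the form $Kx\le 2y$. A unital \Cs{} has finite radius of
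comparison if and only if there is a number $K$ such that $K[1]\le 2y$
implies $[1]\le y$. A simple \Cs, or any \Cs{} with the Global Glimm
Property, has strict comparison if and only if there is a number $K$ such
that $Kx\le 2y$ implies $x\le y$. Nothing is assumed about exactness,
traces, real rank or stable rank.

These conditions are quantitative forms of the Corona Factorization
Property. Using a splitting result for refinement monoids, we deduce that
a unital \Cs{} of real rank zero has finite radius of comparison if and
only if its ultrapower has the Corona Factorization Property.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent
Ortega, Perera and R\o rdam showed in \cite{OPR1} and \cite{OPR2} that the
Corona Factorization Property is a comparison property. In its strong form
it says that if $x\le my_i$ for a fixed $m$ and all $i\in\N$, then $x$ is
approximately dominated by finite sums of the $y_i$. For \Cs s of real rank
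zero this can be read in the monoid $\V(A)$ of projections, and it forces a
simple algebra to be stably finite or purely infinite, \cite{OPR1}. In
general one reads it in the Cuntz semigroup $\Cu(A)$.

At the other end of the scale is \emph{strict comparison}, by which we mean
that $\Cu(A)$ is almost unperforated:
\[
(n+1)x\le ny\implies x\le y\qquad\text{for all }n\in\N.
\]
This differs from corona factorization in two ways. The margin between the
two sides is arbitrarily small, and the multiplicity $n$ is arbitrarily
large. Finiteness of the radius of comparison, \cite{To,BRTTW}, allows a
large margin, but it still concerns all multiplicities at once.

It was left open in \cite{OPR1} whether real rank zero by itself implies
the Corona Factorization Property. An, Gong and Liu, \cite{AGL}, have now
shown that it does not. They construct simple nuclear \Cs s of real rank
zero, one with a finite and an infinite projection and one with perforated
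$K_0$-group, and they point out that two copies of a projection suffice to
exhibit the pathology in both. One is therefore led to ask how little
comparison has to be assumed in order to recover all of it. The Corona
Factorization Property alone is too weak, \cite{KN}. We show that a
quantitative form of it is enough, and that only the multiplicity two
needs to be tested.

Say that $x\in\Cu(A)$ has \emph{property $\DK$} if
\[
Kx\le 2y\implies x\le y\qquad\text{for all }y\in\Cu(A).
\]
If so, and if $x\le 2y_i$ for $i=1,\dots,K$, then $x\le y_1+\dots+y_K$.
Thus $\DK$ bounds the number of terms needed in corona factorization. It
can also be viewed as a finite version of the property (QQ) studied in
\cite{BP}. Our first main result, Theorem~\ref{thm:rc}, concerns an
arbitrary unital \Cs{} $A$. If $K(A)$ is the least $K\ge2$ such that
$[1_A]$ has $\DK$, then the radius of comparison satisfies
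\[
\tfrac12K(A)-2\;\le\;\rc(A)\;\le\;6K(A)+1 .
\]
The second, Theorem~\ref{thm:sc}, says that a \Cs{} with the Global Glimm
Property has strict comparison as soon as all elements of $\Cu(A)$ have
$\DK$ for one and the same $K$, however large. It follows that a simple
\Cs{} which satisfies a single non-trivial instance of almost
unperforation, such as $3x\le 2y\Rightarrow x\le y$, satisfies all of them.
It also follows that the behaviour noticed in \cite{AGL} is unavoidable:
in a simple \Cs, a failure of strict comparison is always witnessed by two
copies of an element, and with an arbitrarily large margin. Together with
the recent solution of the Toms--Winter conjecture, \cite{OAI}, this gives
a criterion for $\cZ$-stability (Corollary~\ref{cor:Z}).

The closest earlier results upgrade weak forms of comparison in the
presence of divisibility. For simple refinement monoids, $n$-comparison
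implies almost unperforation, \cite[Proposition~3.8]{OPR1}. Antoine, Perera,
Thiel and Vilalta, \cite{APTV}, prove that controlled comparison together
with a divisibility condition implies pureness, and hence strict
comparison. In the opposite direction, Thiel, \cite{Th}, derives pureness
from strict comparison for exact \Cs s with the Global Glimm Property. The
comparison hypotheses in all these results involve every multiplicity. Our
task is to pass from one multiplicity to all of them. Simply iterating
$\DK$ shows that $K^jx\le 2^jy$ implies $x\le y$, which loses the factor
$K/2$ at each step. We replace this multiplicative loss by an additive one.

The paper is organized as follows. Section~1 collects what we need about
Cuntz semigroups. In Section~2 we prove a cancellation lemma that is valid
in every \Cs. It adapts the classical argument for cancelling projective
modules under a stable range condition, cf.\ \cite{Wa,Rie}. We then show
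that $\DK$ can take the place of the stable range condition. Section~3 uses
this to divide inequalities by two with an additive loss, and the main
theorems follow in Section~4.

In Section~5 we return to refinement monoids. There, a bound on the number
of terms in corona factorization conversely implies $\DK$ for some $K$. For
\Cs s of real rank zero this characterizes finite radius of comparison, and
in the simple case strict comparison, by the Corona Factorization Property
of ultrapowers. We do not know whether this converse holds without real
rank zero. Nor do we settle whether the Corona Factorization Property alone
forces every simple \Cs{} to be stably finite or purely infinite.

\section{Preliminaries}

Throughout, $A$ is a \Cs{} and $B=A\otimes\cK$. The Cuntz semigroup
$\Cu(A)$ consists of the classes $[a]$ of positive elements in matrix
algebras over $B$, ordered by Cuntz subequivalence $\precsim$. We write
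$x\ll y$ if every increasing sequence whose supremum dominates $y$ has a
term that dominates $x$. We use the following facts from \cite{CEI} without
comment. Increasing sequences have suprema, and every element is the
supremum of a $\ll$-increasing sequence; in fact
$[a]=\sup_{\varepsilon>0}[(a-\varepsilon)_+]$. Addition is compatible with
suprema and with $\ll$. If $x\ll y$, then $x\ll z\ll y$ for some $z$. If $p$
is a projection, then $[p]\ll[p]$.

We also need the following two properties of $\Cu(A)$, see
\cite[Chapter~4]{APT} and \cite{Rob}.
\begin{itemize}
\item[(O5)] If $x+y\le z$, $x'\ll x$ and $y'\ll y$, then there is $c$ with
$x'+c\le z\le x+c$ and $y'\le c$.
\item[(O6)] If $x'\ll x\le y+z$, then there are $x_1\le x,y$ and
$x_2\le x,z$ with $x'\le x_1+x_2$.
\end{itemize}
We often use (O5) with $y=0$.

Put $\infty x=\sup_nnx$. We write $x\propto y$ if $x\le ny$ for some
$n\in\N$, and $x<_sy$ if $(n+1)x\le ny$ for some $n\in\N$. In the latter case
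\begin{equation}\label{eq:stable}
mx\le my\qquad\text{for all }m\ge n^2 .
\end{equation}
Indeed, if $m=qn+l$ with $0\le l<n\le q$, then
$mx\le q(n+1)x\le qny\le my$.

The following is a standard consequence of R\o rdam's lemma.

\begin{lem}\label{lem:R}
Let $a\in M_n(B)$ be positive, let $b_1,\dots,b_m\in B$ be positive, and
suppose that $a\precsim b=\diag(b_1,\dots,b_m)$. For every $\varepsilon>0$
there are $\delta>0$ and a contraction $R\in M_{m,n}(B)$ such that
\[
R^*R\,(a-\varepsilon)_+=(a-\varepsilon)_+
\]
and the entries in the $i$th row of $R$ belong to
$\overline{(b_i-\delta)_+B}$.
\end{lem}

\begin{proof}
By \cite[Proposition~2.4]{Ro1} we can write
$(a-\varepsilon/2)_+=s^*(b-\delta)_+s$ for some $\delta>0$ and some $s$.
Choose a continuous real function $g$ such that
$g(t)^2(t-\varepsilon/2)_+\le1$, with equality for $t\ge\varepsilon$. Put
$R=(b-\delta)_+^{1/2}\,s\,g(a)$.
\end{proof}

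If $A$ is unital and $u=[1_A]$, then the \emph{radius of comparison}
$\rc(A)$ is the infimum of the numbers $\rho>0$ such that
\[
(n+1)x+mu\le ny\ \text{ and }\ m/n>\rho\implies x\le y
\]
for all $x,y\in\Cu(A)$ and $m,n\in\N$, see \cite[Section~3.2]{BRTTW}.

By \cite{TV}, $A$ has the \emph{Global Glimm Property} if and only if,
whenever $x'\ll x$ in $\Cu(A)$ and $n\in\N$, there is $y$ with $ny\le x$ and
$x'\le\infty y$. This is the form in which we use it. Every simple
non-elementary \Cs{} has this property, by Glimm's halving lemma.

\begin{defi}
Let $K\ge2$ be an integer. An element $x$ of a preordered abelian monoid
has \emph{property $\DK$} if $Kx\le2y$ implies $x\le y$, for every $y$ in
the monoid.
\end{defi}

\section{Cancellation}

Suppose that a large module is embedded in a direct sum $x\oplus z$, and
that we want to cancel $x$. We can do so if the module contains a copy of
$x$ that is transversal to the first summand. In the next lemma, $w_1$ and
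$w_2$ are the classes of two transversal submodules. The lemma cancels
whatever part of $x$ fits into them.

\begin{lem}\label{lem:rotation}
Suppose that
\[
a+e+d_1+d_2\le x+z
\]
in $\Cu(A)$, and let $a'\ll a$, $e'\ll e$ and $d_i'\ll d_i$. Then there are
$w_1,w_2\in\Cu(A)$ with the following properties.
\begin{enumerate}[{\rm(i)}]
\item $d_i'\le x+w_i$ for $i=1,2$.
\item If $x\le x_1+x_2$, where $x_1\le e'$ and $x_1\le w_1+w_2$, then
\[
a'+d_1'+d_2'\le x_2+z .
\]
\end{enumerate}
\end{lem}

\begin{proof}
We use the letters $a,e,d_i,x,x_i,z$ also for positive representatives in
$B$. For a column $\xi$ over $B$ we write $|\xi|^2=\xi^*\xi$. Recall that
$|\xi+\eta|^2\le2|\xi|^2+2|\eta|^2$.

Choose $\varepsilon>0$ so that the classes of $(a-\varepsilon)_+$,
$(e-\varepsilon)_+$ and $h_i=(d_i-\varepsilon)_+$ dominate $a'$, $e'$ and
$d_i'$, respectively. Let $H_a,H_e,H_1,H_2$ be the closed right ideals of
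$B$ generated by these four elements, and put
$F=H_a\oplus H_e\oplus H_1\oplus H_2$. Lemma~\ref{lem:R} gives $\delta>0$, a
row $c=(c_a,c_e,c_1,c_2)$ with entries in $X=\overline{(x-\delta)_+B}$, and a
row $f$ with entries in $\overline{zB}$, such that
\begin{equation}\label{eq:isom}
|\xi|^2=|c\xi|^2+|f\xi|^2,\qquad\xi\in F.
\end{equation}
For $i=1,2$ put
\[
s_i=\tfrac1{16}h_i^2-h_ic_i^*c_ih_i,\qquad g_i=(s_i)_+,\qquad
w_i=[h_ig_ih_i].
\]
Since $\frac1{16}h_i^4\le h_ig_ih_i+h_i^2c_i^*c_ih_i^2$ and
$c_ic_i^*\precsim x$, we obtain (i).

Let $W_i=\overline{h_ig_ih_iB}\subseteq H_i$. If $\xi=h_ig_ib$ with $b\in B$,
then
\[
\tfrac1{16}|\xi|^2-|c_i\xi|^2=b^*g_is_ig_ib=b^*g_i^3b\ge0 .
\]
Viewing $W=W_1\oplus W_2$ as a submodule of $F$, we conclude that
\begin{equation}\label{eq:trans}
|c\xi|^2\le\tfrac18|\xi|^2,\qquad\xi\in W.
\end{equation}

Now let $x_1,x_2$ be as in (ii). By Lemma~\ref{lem:R} there are $\gamma>0$
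and elements $m_i\in X_i=\overline{(x_i-\gamma)_+B}$ such that
$m_1^*m_1+m_2^*m_2$ acts as the identity on $X$. Two more applications give
contractions $k\in W\subseteq M_{2,1}(B)$ and $j\in H_e$ such that $k^*k$ and
$j^*j$ both act as the identity on $X_1$. Put $\kappa=kj^*$. For
$\eta\in X_1$ we have $\kappa\kappa^*k\eta=k\eta$, and hence
\begin{equation}\label{eq:orth}
(1-\kappa\kappa^*)^{1/2}k\eta=0,\qquad\eta\in X_1 .
\end{equation}

Given $\zeta=(\alpha,\beta)$ with $\alpha\in H_a$ and
$\beta\in H_1\oplus H_2$, define
\[
\xi=\big(\alpha,\ \kappa^*\beta,\ (1-\kappa\kappa^*)^{1/2}\beta\big),\qquad
\eta_i=m_ic\xi,\qquad
\tilde\xi=\xi+(0,0,2k\eta_1).
\]
The range of $\kappa^*$ lies in $H_e$ and the range of $\kappa$ lies in $W$,
so $\xi$ and $\tilde\xi$ belong to $F$. We have $|\xi|^2=|\zeta|^2$ and
$|c\xi|^2=|\eta_1|^2+|\eta_2|^2$. By \eqref{eq:orth} the two summands of
$\tilde\xi$ are orthogonal, so
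\[
|\tilde\xi|^2=|\zeta|^2+4|\eta_1|^2 .
\]
By \eqref{eq:trans},
\[
|c\tilde\xi|^2\le2|c\xi|^2+2\cdot\tfrac18\cdot4|\eta_1|^2
=3|\eta_1|^2+2|\eta_2|^2 .
\]
Applying \eqref{eq:isom} to $\tilde\xi$ we arrive at
\[
|\zeta|^2\le|f\tilde\xi|^2+2|\eta_2|^2 .
\]

By construction, $f\tilde\xi=T\zeta$ and $\eta_2=N\zeta$ for fixed rows $T$
and $N$ with entries in $\overline{zB}$ and $X_2$, respectively. Put
$b_0=\diag((a-\varepsilon)_+,h_1,h_2)$, and let $\zeta$ range over
$b_0^{1/2}B^3$. This gives
\[
b_0\le b_0^{1/2}T^*Tb_0^{1/2}+2\,b_0^{1/2}N^*Nb_0^{1/2}.
\]
As $TT^*\precsim z$ and $NN^*\precsim x_2$, it follows that
$[b_0]\le z+x_2$. This proves (ii).
\end{proof}

To use Lemma~\ref{lem:rotation} we must know that $w_1+w_2$ is large, and
(i) only says so in the presence of the summand that we are trying to
cancel. This is where $\DK$ enters. The point is to lower the multiplicity
one step at a time, restoring the margin after each step.

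\begin{lem}\label{lem:descent}
Let $x\in\Cu(A)$ have $\DK$. Suppose that $Kx\le x+w_i$ for $i=1,2$, and
that $x\propto w_1+t$. Then $x\le w_1+w_2+t$.
\end{lem}

\begin{proof}
Put $y=w_1+t$. If $x\le ny$ with $n\ge3$, then
\[
Kx\le x+w_1\le(n+1)y\le2(n-1)y,
\]
whence $x\le(n-1)y$. It follows that $x\le2y$. Now
$Kx\le x+w_2\le2(y+w_2)$, and so $x\le y+w_2$.
\end{proof}

The term $t$ is needed because $w_1$ may vanish in a quotient where $x$ is
properly infinite. It can be taken to be zero when $A$ is simple and
$w_1\ne0$. In general we shall take it from a reserve, and the next lemma
ensures that the reserve is never used up.

\begin{lem}\label{lem:lift}
Suppose that $x'\ll x$ and $2x\le r+\infty w$ in $\Cu(A)$. Then there are
$t$ and $r'$ such that
\[
t+r'\le r\le2r',\qquad x'\propto w+t .
\]
\end{lem}

\begin{proof}
Write $x=[a]$ and $r=[b]$ with $a,b\in B$, and choose $\varepsilon>0$ with
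$x'\ll[(a-\varepsilon)_+]$. Let $I$ be the closed ideal of $B$ generated by a
representative of $w$, let $\pi\colon B\to B/I$ be the quotient map, and put
$h=\pi((a-\varepsilon)_+)$. We have $\pi(a)\oplus\pi(a)\precsim\pi(b)$. By
Lemma~\ref{lem:R} there are $s_1,s_2\in\overline{\pi(b)\pi(B)}$ with
$s_i^*s_jh=\delta_{ij}h$. The element $g=s_1hs_2^*$ belongs to
$\pi(\overline{bBb})$, and satisfies $g^2=0$ and $s_1^*gs_2=h$.

Elements of square zero lift to elements of square zero, \cite{AP}. Let
$\tilde g\in\overline{bBb}$ be such a lift of $g$, and put
$q=[\tilde g^*\tilde g]=[\tilde g\tilde g^*]$. Then $2q\le r$. The closed
ideal generated by $\tilde g$ and $I$ contains $(a-\varepsilon)_+$, so
$x'\ll\infty(w+q)$. Hence there are $t\ll q'\ll q$ with $x'\propto w+t$.
Applying (O5) to $q'+q\le r$ we find $r'$ with $t+r'\le r\le q'+r'$ and
$q'\le r'$. In particular $r\le2r'$.
\end{proof}

\section{Halving inequalities}

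Throughout this section we fix $K\ge2$ and an element $v\in\Cu(A)$ which is
the supremum of a sequence $v_1\ll v_2\ll\cdots$ of elements with $\DK$. We
call $r\in\Cu(A)$ \emph{$v$-full} if $v\ll\infty r$. We denote by $\Sigma$
the set of finite sums of elements dominated by $v$.

It is convenient to work with inequalities that hold up to an error which
can be taken from any $v$-full reserve, leaving a $v$-full reserve behind.

\begin{defi}
Write $x\nle y$ if, for every $x'\ll x$ and every $v$-full $r$, there are an
element $t$ and a $v$-full element $r'$ such that $t+r'\le r$ and
$x'\le y+t$.
\end{defi}

\begin{lem}\label{lem:basic}
\begin{enumerate}[{\rm(i)}]
\item If $x\le y$, then $x\nle y$. If $x\nle y$, then $x+z\nle y+z$ for
every $z$, and $x\le y+r$ for every $v$-full $r$.
\item Suppose that for every $x'\ll x$ and every $v$-full $r$ there are $t$
and a $v$-full $r'$ with $t+r'\le r$ and $x'\nle y+t$. Then $x\nle y$. In
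particular, $x\nle y$ if $x'\nle y$ for all $x'\ll x$.
\item The relation $\nle$ is transitive.
\item If $Kv\nle2y$, then $v\nle y$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) is immediate from the definition.

(ii). Let $x'\ll x''\ll x$, and let $r$ be $v$-full. Choose $t_1$ and a
$v$-full $r_1$ with $t_1+r_1\le r$ and $x''\nle y+t_1$. Then choose $t_2$ and
a $v$-full $r_2$ with $t_2+r_2\le r_1$ and $x'\le y+t_1+t_2$. We have
$(t_1+t_2)+r_2\le r$, as required.

(iii). Suppose that $x\nle y\nle z$, let $x'\ll x''\ll x$, and let $r$ be
$v$-full. Choose $t_1$ and a $v$-full $r_1$ with $t_1+r_1\le r$ and
$x''\le y+t_1$. Then $x'\le y'+t_1$ for some $y'\ll y$. Choose $t_2$ and a
$v$-full $r_2$ with $t_2+r_2\le r_1$ and $y'\le z+t_2$. Then
$x'\le z+t_1+t_2$.

(iv). We have $Kv_n\ll Kv$, and $Kv_n\le2y+t\le2(y+t)$ implies $v_n\le y+t$.
\end{proof}

\begin{prop}\label{prop:cancel}
Let $s\in\Sigma$ and $s'\ll s$. Then, for all $a,z\in\Cu(A)$,
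\[
a+s+2Kv\nle s'+z\implies a+2Kv\nle z .
\]
\end{prop}

\begin{proof}
If $s=e_1+\dots+e_l$ with $e_i\le v$, then $s'\le x_1+\dots+x_l$ for suitable
$x_i\ll e_i$, and we can cancel these one at a time. It therefore suffices
to show that $a+2Kv\nle z$ when
\[
x\ll e\le v\qquad\text{and}\qquad a+e+2Kv\nle x+z .
\]

Let $r$ be $v$-full, let $a'\ll a''\ll a$, and choose $x\ll e'\ll e''\ll e$.
Let $n$ be any number with $e'\le v_n$. By assumption there are $t_1$ and a
$v$-full $r_1$ with $t_1+r_1\le r$ and
\[
a''+e''+Kv_{n+1}+Kv_{n+1}\le x+(z+t_1).
\]
Apply Lemma~\ref{lem:rotation} to this inequality, with $a'$, $e'$ and
$d_1'=d_2'=Kv_n$. The resulting elements $w_1,w_2$ satisfy
\begin{equation}\label{eq:kernel}
Kv_n\le x+w_i\le v_n+w_i,\qquad i=1,2 .
\end{equation}

Since $v_n\propto r_1$, Lemma~\ref{lem:descent}, with $w_1$ in both places,
gives $v_n\le2w_1+r_1$. Thus $2v_n\le v_n+w_1\le r_1+3w_1$. As $x\ll v_n$,
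Lemma~\ref{lem:lift} provides $t_2$ and $r_2$ with
\[
t_2+r_2\le r_1\le2r_2,\qquad x\propto w_1+t_2 .
\]
Then $r_2$ is $v$-full, and $v_n\propto w_1+t_2$ by \eqref{eq:kernel}. A
second application of Lemma~\ref{lem:descent} yields
\[
x\ll e'\le v_n\le(w_1+w_2)+t_2 .
\]
By (O6), $x$ is dominated by the sum of an element below both $e'$ and
$w_1+w_2$, and an element below $t_2$. Lemma~\ref{lem:rotation}~(ii) now
shows that
\[
a'+2Kv_n\le z+t_1+t_2 .
\]
Here $(t_1+t_2)+r_2\le r$. Every element compactly contained in $a+2Kv$ is
dominated by some $a'+2Kv_n$ as above, so the proof is complete.
\end{proof}

The margin $2Kv$ in Proposition~\ref{prop:cancel} does not depend on the
size of $s$. This allows us to move copies of $v$ into $y$ one after the
other, without any accumulation of losses.

\begin{lem}\label{lem:standard}
Let $s\in\Sigma$. If $2s+2Kv\nle2y$, then $s+v\nle y$.
\end{lem}

\begin{proof}
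Write $s=e_1+\dots+e_l$ with $e_i\le v$, and argue by induction on $l\ge0$.
First note that $s\nle y$. This is trivial if $l=0$. Otherwise the inductive
hypothesis gives $s\le e_1+\dots+e_{l-1}+v\nle y$.

Let $s_1\ll s_2\ll s$, and let $r$ be $v$-full. Choose $t$ and a $v$-full
$r'$ with $t+r'\le r$ and $s_2\le y+t$. By (O5) there is $z$ with
\[
s_1+z\le y+t\le s_2+z .
\]
Then $2s+2Kv\nle2s_2+2z$, and Proposition~\ref{prop:cancel} gives
$2Kv\nle2z$. Hence $v\nle z$ by Lemma~\ref{lem:basic}~(iv), and so
$s_1+v\nle y+t$. As $s_1\ll s$ and $r$ were arbitrary,
Lemma~\ref{lem:basic}~(ii) shows that $s+v\nle y$.
\end{proof}

To treat a general element we complete it to an element of $\Sigma$, and
cancel the complement afterwards.

\begin{prop}\label{prop:halving}
Let $x\le\infty v$. If $2(x+3Kv)\nle2y$, then $x+2Kv\nle y$.
\end{prop}

\begin{proof}
Let $x'\ll x''\ll x$, and choose $n$ with $x''\le nv_n$. Put
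\[
s'=v_n+v_{n+1}+\dots+v_{2n-1},\qquad s=v_{n+1}+v_{n+2}+\dots+v_{2n}.
\]
Then $s\in\Sigma$ and $x''\le s'\ll s\le s'+v$. By (O5) there is $c$ with
$x'+c\le s'\le x''+c$. The element $s_1=s+(2K-1)v$ belongs to $\Sigma$, and
\[
2s_1+2Kv\le2s'+6Kv\le2(x+3Kv)+2c\nle2(y+c).
\]
By Lemma~\ref{lem:standard} we have $s+2Kv=s_1+v\nle y+c$. Adding $x'$ gives
\[
x'+s+2Kv\nle s'+y,
\]
and so $x'+2Kv\nle y$ by Proposition~\ref{prop:cancel}. The result follows
from Lemma~\ref{lem:basic}~(ii).
\end{proof}

\begin{theor}\label{thm:core}
Let $x\le\infty v$. If $x+6Kv<_sy$, then $x+2Kv\nle y$.
\end{theor}

\begin{proof}
Put $x_i=2^ix+6K(2^i-1)v$ for $i\ge0$, so that $x_0=x$ and
$x_{i+1}=2(x_i+3Kv)$. By \eqref{eq:stable} we have $x_j\le2^jy$ for some
$j\ge1$. By Proposition~\ref{prop:halving}, $x_{i+1}\nle2^{i+1}y$ implies
$x_i+2Kv\nle2^iy$, and in particular $x_i\nle2^iy$. After $j$ steps we reach
$x+2Kv\nle y$.
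\end{proof}

\section{Radius of comparison and strict comparison}

For a unital \Cs{} $A$, let $K(A)$ be the least integer $K\ge2$ such that
$[1_A]$ has $\DK$ in $\Cu(A)$. If there is no such integer, put
$K(A)=\infty$.

\begin{theor}\label{thm:rc}
For every unital \Cs{} $A$,
\[
\tfrac12K(A)-2\;\le\;\rc(A)\;\le\;6K(A)+1 .
\]
In particular, $A$ has finite radius of comparison if and only if there is
$K$ such that $K[1_A]\le2y$ implies $[1_A]\le y$ for all $y\in\Cu(A)$.
\end{theor}

\begin{proof}
Put $u=[1_A]$. Suppose that $\rc(A)$ is finite, and let $K$ be the least
integer greater than $2\,\rc(A)+3$. The inequality $Ku\le2y$ can be written
as $3u+(K-3)u\le2y$, and so it implies $u\le y$. Hence
$K(A)\le2\,\rc(A)+4$.

Suppose now that $u$ has $\DK$, and put $C=6K+1$. We apply Section~3 with
$v=v_n=u$. Let $(n+1)x+mu\le ny$, where $m\ge Cn+1$. Multiplying by $C$ gives
$(Cn+1)(x+Cu)\le Cny$, so $(x+u)+6Ku<_sy$. By Theorem~\ref{thm:core},
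\begin{equation}\label{eq:rc}
x+u+2Ku\nle y .
\end{equation}
Since $u\le ny$, the element $y$ is itself $u$-full. Thus \eqref{eq:rc} and
Lemma~\ref{lem:basic}~(i) give $Ku\le y+y$, whence $u\le y$. As $u\ll u$, we
can use (O5) to write $y=u+y_0$. Proposition~\ref{prop:cancel}, applied to
\eqref{eq:rc}, shows that $x\nle y_0$. Finally $u$ is $u$-full, and so
$x\le y_0+u=y$. This proves that $\rc(A)\le C$.
\end{proof}

If the same constant works for all elements, then we may take $v$ to be very
small, and the additive loss becomes negligible.

\begin{theor}\label{thm:sc}
Let $A$ be a \Cs, and suppose that there is $K\ge2$ such that $Kx\le2y$
implies $x\le y$ for all $x,y\in\Cu(A)$.
\begin{enumerate}[{\rm(i)}]
\item If $6Kx<_sy$ in $\Cu(A)$, then $x\le y$.
\item If $A$ has the Global Glimm Property, then $\Cu(A)$ is almost
unperforated.
\end{enumerate}
\end{theor}

\begin{proof}
The results of Section~3 apply to every $v\in\Cu(A)$.

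(i). Let $v\ll x$. Then $y$ is $v$-full, and $2Kv\nle y$ by
Theorem~\ref{thm:core}. Hence $Kv\le y+y$, and so $v\le y$. It follows that
$x\le y$.

(ii). Suppose that $(m+1)x\le my$, and let $x'\ll x''\ll x$. We show that
$x'\le y$. Choose $v$ with
\[
6K(m+1)v\le x'',\qquad x'\le\infty v,
\]
and put $w=x'+6Kv$. Then $(m+1)w\le(m+2)x$, so that
$(m+1)^2w\le m(m+2)y$. In other words, $(n+1)w\le ny$ for $n=m(m+2)$.

Next we set aside a $v$-full part of $y$. We have $v\le x''\ll x\le my$, so
$y$ is $v$-full. By interpolation for $\ll$, every $v$-full element compactly
contains another one. The Global Glimm Property therefore gives a $v$-full
$q$ with $(n+2)q\le y$, and we can choose $r\ll q'\ll q$ with $r$ being
$v$-full. Applying (O5) to $q'+(n+1)q\le y$, we find $y_0$ with
\[
r+y_0\le y\le q'+y_0,\qquad(n+1)q'\le y_0 .
\]
Then $(n+1)y\le(n+2)y_0$, and hence $(n+1)^2w\le n(n+2)y_0$. Thus
$x'+6Kv<_sy_0$. By Theorem~\ref{thm:core} we have $x'\nle y_0$, and
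consequently $x'\le y_0+r\le y$.
\end{proof}

\begin{corol}\label{cor:simple}
The following are equivalent for a simple \Cs{} $A$.
\begin{enumerate}[{\rm(i)}]
\item $A$ has strict comparison.
\item $3x\le2y$ implies $x\le y$ in $\Cu(A)$.
\item There are integers $K,m\ge2$ such that $Kx\le my$ implies $x\le y$ in
$\Cu(A)$.
\end{enumerate}
\end{corol}

\begin{proof}
Clearly (i)$\Rightarrow$(ii)$\Rightarrow$(iii), and (iii) implies that every
element has $\DK$. An elementary \Cs{} satisfies (i). Any other simple \Cs{}
has the Global Glimm Property, so Theorem~\ref{thm:sc} applies.
\end{proof}

R\o rdam proved in \cite{Ro2} that $\cZ$-stable \Cs s have strict comparison.
The preprint \cite{OAI} proves the converse for separable, simple, nuclear,
non-elementary \Cs s. We use it only in the following statement, which is
immediate from these two results and Corollary~\ref{cor:simple}.

\begin{corol}\label{cor:Z}
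A separable, simple, unital, nuclear, infinite dimensional \Cs{} $A$ is
$\cZ$-stable if and only if there is $K$ such that $Kx\le2y$ implies $x\le y$
in $\Cu(A)$.
\end{corol}

\section{The Corona Factorization Property in refinement monoids}

In this section $M$ is a conical refinement monoid with its algebraic
preorder. We show that in $M$ the property $\DK$ follows from a bound on the
number of terms in corona factorization. The first lemma is well known, cf.\
\cite[Lemma~1.9]{We}.

\begin{lem}\label{lem:refine}
If $x_0+\dots+x_k=nz$ in $M$, then there are finitely many elements $p_l$
and integers $a_{il}\ge0$ such that
\[
z=\sum_lp_l,\qquad x_i=\sum_la_{il}p_l,\qquad\sum_{i=0}^ka_{il}=n .
\]
\end{lem}

\begin{proof}
A refinement of the given equation decomposes each of the $n$ copies of $z$
into $k+1$ parts. Take a common refinement $z=\sum_lp_l$ of these $n$
decompositions, indexed by $l\in\{0,\dots,k\}^n$. Let $a_{il}$ be the number
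of coordinates of $l$ that are equal to $i$.
\end{proof}

\begin{lem}\label{lem:divide}
Suppose that $2nx\le2y$ and $y\propto x$ in $M$. Then $y$ is a finite sum
$\sum_jn_jz_j$ with $n_j\ge n$ for all $j$.
\end{lem}

\begin{proof}
Write $2nx=a+b$ with $a,b\le y$, and apply Lemma~\ref{lem:refine}. Each piece
of $x$ occurs at least $n$ times in $a$ or at least $n$ times in $b$. Hence
$x=x'+x''$ with $nx'\le y$ and $nx''\le y$.

Write $y=nx'+c$, and then $nx''=a'+b'$ with $a'\le nx'$ and $b'\le c$. Apply
Lemma~\ref{lem:refine} again, and let $x_0$ be the sum of the pieces of $x''$
that do not occur in $a'$. Then $nx_0\le c$ and $x''\le x_0+nx'$. The element
$z=x'+x_0$ therefore satisfies $nz\le y$ and $x\propto z$.

Now $y=nz+d$, where $d\le mz$ for some $m$. Lemma~\ref{lem:refine} gives
$z=\sum_jz_j$ and $d=\sum_ja_jz_j$, and so $y=\sum_j(n+a_j)z_j$.
\end{proof}

The next result is a finite counterpart of the splitting of order units with
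a properly infinite multiple in \cite[Section~4]{OPR1}.

\begin{prop}\label{prop:split}
If $4kx\le2y$ in $M$, then there are $y_1,\dots,y_k$ such that
$y_1+\dots+y_k\le y$ and $x\le4y_i$ for all $i$.
\end{prop}

\begin{proof}
Write $4kx=a+b$, with $a+a'=b+b'=y$. Refine the equation $a+a'=b+b'$, and
remove from $y$ the entry common to $a'$ and $b'$. What remains dominates
$a$ and $b$, and is dominated by $a+b$. We may thus assume that
$y\propto x$. By Lemma~\ref{lem:divide} we have $y=\sum_jn_jz_j$ with
$n_j\ge2k$.

Since $kx\le\sum_j2n_jz_j$, refinement gives elements $x_{ij}$ with
$x=\sum_jx_{ij}$ for $i=1,\dots,k$, and $\sum_ix_{ij}\le2n_jz_j$ for all $j$.
By Lemma~\ref{lem:refine} we can write
\[
z_j=\sum_lp_{jl},\qquad x_{ij}=\sum_la_{ijl}p_{jl},\qquad
\sum_{i=1}^ka_{ijl}\le2n_j .
\]
Put $y_i=\sum_{j,l}\lceil a_{ijl}/4\rceil\,p_{jl}$. Then $x\le4y_i$. Moreover
$\sum_i\lceil a_{ijl}/4\rceil\le n_j/2+k\le n_j$, and hence
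$y_1+\dots+y_k\le y$.
\end{proof}

\begin{defi}
An element $x\in M$ has \emph{corona length at most $k$} if, for all
$y_1,\dots,y_k\in M$,
\[
x\le4y_i\ \text{ for }i=1,\dots,k\implies x\le y_1+\dots+y_k .
\]
\end{defi}

It is enough to test this on elements $y_i\le x$. Indeed, if $x\le4y$, apply
Lemma~\ref{lem:refine} and let $y'$ be the sum of the pieces of $y$ that
occur in $x$. Then $y'\le x,y$ and $x\le4y'$.

If $A$ has real rank zero, then $\V(A)$ is a conical refinement monoid, see
\cite[Section~1]{OPR1}. Every element of $\Cu(A)$ is then the supremum of an
increasing sequence of classes of projections, and Cuntz subequivalence of
projections is the same as Murray--von Neumann subequivalence.

\begin{corol}\label{cor:length}
Let $A$ have real rank zero, and let $p\in A\otimes\cK$ be a projection. If
$[p]$ has corona length at most $k$ in $\V(A)$, then $[p]$ has
$\mathrm{D}_{4k}$ in $\Cu(A)$.
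\end{corol}

\begin{proof}
If $4k[p]\le2y$ in $\Cu(A)$, then $4k[p]\le2[q]$ for some projection $q$ with
$[q]\le y$. Proposition~\ref{prop:split} now shows that $p\precsim q$.
\end{proof}

Fix a free ultrafilter $\omega$ on $\N$. Ultraproducts of \Cs s of real rank
zero have real rank zero. Projections over an ultraproduct lift to sequences
of projections, and a subequivalence between them holds if and only if it
holds in $\omega$-almost all coordinates.

We shall use \cite[Theorem~5.8]{OPR1}. It says that a $\sigma$-unital \Cs{}
$D$ of real rank zero has the Corona Factorization Property precisely when
the following holds in $\V(D)$: if $(x_n)$ is an increasing sequence that
generates $\V(D)$ as an ideal, and $x_n\le my_n$ for a fixed $m$ and all $n$,
then $x_1\le y_1+\dots+y_k$ for some $k$.

\begin{lem}\label{lem:ultra}
Let $D_1,D_2,\dots$ be unital \Cs s of real rank zero such that $[1_{D_k}]$
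does not have corona length at most $k$ in $\V(D_k)$. Then the ultraproduct
$D=\prod_\omega D_k$ does not have the Corona Factorization Property.
\end{lem}

\begin{proof}
For each $k$ there are projections $q_{1,k},\dots,q_{k,k}\in D_k$ with
$[1]\le4[q_{i,k}]$ and $[1]\not\le\sum_i[q_{i,k}]$. The sequence
$(q_{i,k})_{k\ge i}$ defines a projection $q_i\in D$. In $\V(D)$ we have
$[1]\le4[q_i]$ for all $i$, while no finite sum $[q_1]+\dots+[q_n]$ dominates
$[1]$.
\end{proof}

\begin{theor}\label{thm:ultra-rc}
The following are equivalent for a unital \Cs{} $A$ of real rank zero.
\begin{enumerate}[{\rm(i)}]
\item $A$ has finite radius of comparison.
\item The ultrapower $A_\omega$ has the Corona Factorization Property.
\item $[1_A]$ has corona length at most $k$ in $\V(A)$, for some $k$.
\end{enumerate}
If {\rm(iii)} holds, then $\rc(A)\le24k+1$.
\end{theor}

\begin{proof}
(i)$\Rightarrow$(ii). Let $C$ be an integer greater than $\rc(A)$, and let
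$u$ denote the class of the unit. Let $(x_n)$, $(y_n)$ and $m$ be as in the
criterion above, for $D=A_\omega$. There are $l$ and $m'$ such that
$x_1\le lu$, and $u\le m'y_n$ for all large $n$. For $k$ large enough, the
element $y=y_1+\dots+y_k$ therefore satisfies
\[
(m'+1)lu+m'Cu\le m'y .
\]
Lift $y$ to a sequence of projections over $A$. The same inequality holds in
almost all coordinates, and there it implies that $lu$ is dominated by the
class of the lift. Hence $x_1\le lu\le y$.

(ii)$\Rightarrow$(iii) follows from Lemma~\ref{lem:ultra}. Finally, (iii)
implies $\rc(A)\le24k+1$ by Corollary~\ref{cor:length} and
Theorem~\ref{thm:rc}.
\end{proof}

\begin{theor}\label{thm:ultra-sc}
Let $A$ be a \Cs{} of real rank zero which is simple, or which has the Global
Glimm Property. The following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $A$ has strict comparison.
\item Every non-zero unital corner of $(A\otimes\cK)_\omega$ has the Corona
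Factorization Property.
\item There is $k$ such that every element of $\V(A)$ has corona length at
most $k$.
\end{enumerate}
\end{theor}

\begin{proof}
(i)$\Rightarrow$(ii). Such a corner $D$ is an ultraproduct of unital corners
of $A\otimes\cK$. Thus $D$ has real rank zero and $\V(D)$ is almost
unperforated. By \cite[Corollary~5.9]{OPR1}, these two properties imply the
Corona Factorization Property.

(ii)$\Rightarrow$(iii). Suppose that (iii) fails. For each $k$ choose a
projection $p_k\in A\otimes\cK$ whose class does not have corona length at
most $k$. This is witnessed by elements below $[p_k]$, so
Lemma~\ref{lem:ultra} applies to $D_k=p_k(A\otimes\cK)p_k$. The ultraproduct
of the $D_k$ is then a corner that violates (ii).

(iii)$\Rightarrow$(i). By Corollary~\ref{cor:length}, all classes of
projections have $\mathrm{D}_{4k}$ in $\Cu(A)$. This property passes to
suprema of increasing sequences, so every element of $\Cu(A)$ has it. Now
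apply Corollary~\ref{cor:simple} or Theorem~\ref{thm:sc}.
\end{proof}

\end{document}
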